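# The Molecular Aharonov-Bohm Effect at Finite Nuclear Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Aharonov-Bohm (AB) scattering by conical intersections is a property of the exact coupled-channel solution. The proof covers planar collision models with asymptotically flat surfaces, any number of electronic states, any finite nuclear mass, and energies above as well as below the excited thresholds. No symmetry is assumed. The scattering state equals an AB wave up to a term of order $r^{-1/2}\log r$, whose leading part we compute. The forward cross section obeys $2\pi k\phi^2\,d\sigma/d\phi\to|1-W|^2$, where $W$ is the Wilson loop of the incident channel. For $W=-1$ a dark fringe always forms. With mirror symmetry it contains a nodal line, and the geometric phase of the exact factorization is zero. Under an explicit asymmetry condition the nodal line disappears and, for one open channel, that phase tends to $\pi$.

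## I. Introduction

A wave that passes a tube of half a flux quantum shows two signatures that no short range force can produce [1,2]. Its amplitude changes sign across a dark line behind the tube, and its cross section diverges as the inverse square of the scattering angle. Mead and Truhlar [3] showed that, in the Born-Oppenheimer (BO) approximation, a conical intersection (CI) acts on the nuclei like such a tube. This is the molecular Aharonov-Bohm (MAB) effect.

Its status beyond the BO approximation has been disputed. Min *et al.* [4] evaluated the geometric phase of the exact electron-nuclear factorization for bound states of a model, and found zero at finite mass. Requist *et al.* [5] found that for current-carrying bound states this phase depends on the path and approaches $\pi$ on large loops.

Zygelman [6] propagated wave packets numerically in a symmetric two-state collision model. He saw a dislocation line at three energies below the excited threshold, concluded that the effect survives at finite mass, and asked what happens far above that threshold. More recently Daggett, Rawlinson and Muechler [7] derived such nodal lines from a mirror symmetry alone. In their simulations the line degrades when the symmetry is broken, and they argue that it is not topological.

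For a scalar particle in a prescribed vector potential, Roux and Yafaev [8] proved that the forward singularity is fixed by the potential at infinity. Their theorem does not cover coupled channels, where the derivative couplings decay as slowly as the vector potential itself. We know of no corresponding theorem for that case.

We therefore ask which features of the exact solution are fixed by topology. We first recall the classical wave, then define the models and state two theorems. The proofs are in the appendices.

### A. The classical AB wave

We set $\hbar^2/2\mu=1$. This only rescales lengths, so every finite mass $\mu$ is included. The nuclear position $x=(x_1,x_2)$ has polar coordinates $(r,\phi)$ with $|\phi|\le\pi$, and $\phi=0$ is the forward direction.

A flux $\alpha$ is represented by $W=e^{-2\pi i\alpha}$ and the boundary condition $\psi(r,\phi+2\pi)=W^{-1}\psi(r,\phi)$. We call such a function a $W$-amplitude. Put

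$$
\xi=\sqrt{2kr}\,\sin\frac\phi2,\qquad \mathcal F(\xi)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_{-\infty}^{\xi}e^{it^2}dt .
$$

Sommerfeld's wave $e^{ikx_1}\mathcal F(\xi)$ solves the Helmholtz equation exactly [9]. We have $\mathcal F(-\xi)=1-\mathcal F(\xi)$. For $\xi\ge0$, rotating the contour gives $\mathcal F=1-e^{i\xi^2}m(\xi)$ with

$$
m(\xi)=\frac1{\sqrt\pi}\int_0^\infty e^{-s^2-\sqrt2(1-i)\xi s}ds .
$$

Consequently

$$
m(\xi)=\frac{e^{i\pi/4}}{2\sqrt\pi\,\xi}+O(\xi^{-3}),\qquad |m(\xi)|\le\tfrac12-c\min(1,\xi),\quad c>0. \tag{1}
$$

Let $\tau=1$ for $\phi>0$ and $\tau=W$ for $\phi<0$. Let $0\le\chi(\phi)\le1$ be smooth and even, equal to 1 near $\phi=0$ and to 0 for $|\phi|\ge\pi/2$. Our reference wave is

$$
\psi_S=\tau e^{ikx_1}-(1-W)\,\chi(\phi)\,\mathrm{sgn}(\phi)\,e^{ikr}m(|\xi|). \tag{2}
$$

Where $\chi=1$ it equals $e^{ikx_1}[W+(1-W)\mathcal F(\xi)]$, so it is a smooth $W$-amplitude. For $W=-1$ this expression is the half-flux solution $e^{ikx_1}\mathrm{erf}(e^{-i\pi/4}\xi)$ of Ref. [1].

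### B. Wilson loops of the open channels

Consider

$$
H=-\nabla^2+H_{el}(x),\qquad H_{el}(x)=h+V(x).
$$

Here $h$ is self-adjoint on the electronic Hilbert space, is bounded below and has compact resolvent. An $N$-state model has $h=0$ on $\mathbb C^N$, but no truncation is required. The operator $V(x)$ is Hermitian, measurable in $x$ and uniformly bounded. Inside a disc $r<r_0$, which contains the CI's, it is otherwise arbitrary.

Write $f=O_\infty(r^\sigma)$ if $f$ is smooth for $r\ge r_0$ and its derivatives of each order $p\ge 0$ are $O(r^{\sigma-p})$. For $r\ge r_0$ we assume:

1. $V=V_0+V_s$, with Hermitian $V_0=O_\infty(1)$ and $V_s=O_\infty(r^{-2})$.
2. $H_0(x)=h+V_0(x)$ has constant eigenvalues $E_1\le\dots\le E_n$, counted with multiplicity. The rest of its spectrum, if any, lies in $[E_*,\infty)$ with $E_*>E_n$.
3. The Berry connection of each of these eigenspaces has zero curvature.

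Assumption 3 is automatic if $H_0$ is real and the level is simple, or if $V_0$ depends only on $\phi$.

We take $E_n<E<E_*$, so that $n$ channels are open, with wave numbers $k_a=\sqrt{E-E_a}$. Parallel transport and diagonalization of the holonomy give orthonormal eigenvectors $u_a=O_\infty(1)$ with

$$
u_a^\dagger\nabla u_b=0\quad(E_a=E_b),\qquad u_a(r,\phi+2\pi)=W_a\,u_a(r,\phi).
$$

For a degenerate level the $W_a$ are the eigenvalues of the non-Abelian Wilson loop. For a real two-state model, $W_a=(-1)^{\text{number of CI's}}$ [6, Appendix B]. Let $\Gamma_a$ be the inverse of $H_0-E_a$ on the complement of its kernel, and zero on the kernel. Let $Q$ project on the closed channels.

The model of Ref. [6] is the case $\vartheta=\phi$ of

$$
H_{el}=\Delta\min(r/r_0,1)\,\big[\sigma_3\cos\vartheta(\phi)+\sigma_1\sin\vartheta(\phi)\big]. \tag{3}
$$

It has $W_a=-1$. The assumptions hold with $n=1$ for $-\Delta<E<\Delta$, and with $n=2$ for all $E>\Delta$.

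### C. Exact multi-channel scattering states

Fix an incident channel $j$ and write $k=k_j$, $W=W_j$, $c_k=e^{i\pi/4}/\sqrt{8\pi k}$. For channels with $E_a=E_j$ define

$$
q_a=u_a^\dagger V_su_j+\nabla u_a^\dagger\cdot\nabla u_j-4k^2\,\partial_1u_a^\dagger\,\Gamma_j\,\partial_1u_j,\qquad B_a(\rho)=\int_{r_0<r<\rho}\tau\,q_a\,d^2x. \tag{4}
$$

The second and third terms of $q_a$ are the familiar diagonal correction and non-adiabatic mass correction [10]. Since $q_a=O(r^{-2})$, we have $|B_a(\rho)|\le C\log(2+\rho)$. Finally, let $\ell=\min(\sqrt r,1/|\phi|)$.

**Theorem 1.** *The eigenvalues of $H$ have no accumulation point in $(E_n,E_*)$. For every other $E$ in this interval there is exactly one solution $\Psi=\psi_Su_j+w$ of $H\Psi=E\Psi$ that obeys the following radiation conditions as $r\to\infty$.*

*(R1) $|w|\le Cr^{-1/2}\log(2+\ell)$.*

*(R2) $r^{1/2}w-\sum_a\tilde f_a(\phi)e^{ik_ar}u_a\to0$ locally uniformly in $\phi\ne0$, for some functions $\tilde f_a$ continuous there.*

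*This solution satisfies, uniformly in $\phi$,*

$$
\Psi=\psi_S\,u_j-c_k\frac{e^{ikr}}{\sqrt r}\sum_{E_a=E_j}B_a(\ell)\,u_a+O(r^{-1/2}). \tag{5}
$$

Equation (5) holds on the forward axis, where the usual far field expansion fails. In particular

$$
\lim_{r\to\infty}|\Psi(r,0)|^2=\tfrac14|1+W|^2. \tag{6}
$$

In a real two-state model, the total nuclear density on the axis thus tends to 0 for an odd number of CI's and to 1 for an even number.

At fixed $\phi\neq0$, Eqs. (1), (2) and (R2) give

$$
\Psi=\tau e^{ikx_1}u_j+r^{-1/2}\sum_af_a(\phi)e^{ik_ar}u_a+o(r^{-1/2}).
$$

By Eq. (5), the inelastic amplitudes ($E_a\ne E_j$) are bounded. The elastic ones are

$$
f_a(\phi)=-c_k\Big[\delta_{aj}\frac{1-W}{\sin(\phi/2)}+B_a(1/|\phi|)\Big]+O(1).
$$

Hence, as $\phi\to0$,

$$
2\pi k\,\phi^2\,\frac{d\sigma}{d\phi}=|1-W|^2+O\big(|\phi|\log(1/|\phi|)\big). \tag{7}
$$

The total cross section is finite if and only if $W=1$. For a superposition $v$ of degenerate incident channels, linearity replaces $|1-W|^2$ by $|(1-\mathsf W)v|^2$, where $\mathsf W$ is the Wilson loop matrix. The limits in Eqs. (6) and (7) do not depend on the mass, the energy or the interaction in the core.

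The logarithm in (R1) cannot be removed. The control Hamiltonian $H''_{ad}$ of Ref. [6] has $W=1$ and $|\partial_\phi u_1|^2=(1+\sin^2\phi)/4$. For it, Eq. (4) gives $B_1(\rho)=\frac\pi4\big(3-\frac{7k^2}{2\Delta}\big)\log(\rho/r_0)$.

### D. Nodal lines and the exact geometric phase

Let $E_j$ be simple. Write $\psi=u_j^\dagger\Psi$ for the exact adiabatic amplitude, and $B=B_j$. For $W=-1$ the function $B$ is real. It is the difference between the integrals of $q_j$ over the upper and lower half discs.

The geometric phase of the exact factorization [4,5], on a centered circle where $\Psi\neq0$, is

$$
\gamma(r)=-\int_{-\pi}^{\pi}\frac{\mathrm{Im}\,\Psi^\dagger\partial_\phi\Psi}{|\Psi|^2}\,d\phi\pmod{2\pi}.
$$

**Theorem 2.** *(a) Let $W=-1$. Uniformly for $x_1>0$, $|x_2|\le r^{1/3}$,*

$$
\psi=e^{ikr-i\pi/4}\sqrt{\frac{2k}{\pi r}}\,\Big[x_2-\frac{i}{4k}B(\sqrt r)+O(1)\Big]. \tag{8}
$$

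*If $|B(\rho)|\to\infty$ as $\rho\to\infty$, then $\psi$ has no zeros outside some disc, and*

$$
\min_\phi|\Psi(r,\phi)|^2=\big(1+o(1)\big)\,\frac{B(\sqrt r)^2}{8\pi kr}.
$$

*(b) Let $n=1$, and suppose that either $W\ne-1$ or $|B(\rho)|\to\infty$. Then $\gamma(r)$ is defined for all large $r$, and $e^{i\gamma(r)}=W+O(r^{-1/2})$.*

*(c) Suppose that a constant unitary $U$ satisfies $UH_{el}(x_1,-x_2)U^\dagger=H_{el}(x_1,x_2)$, and likewise for $H_0$. Then $W=\pm1$, and $\gamma(r)=0$ wherever it is defined. If $W=-1$, then $\psi(r,0)=0$ for all $r> r_0$.*

Part (c) applies the symmetry argument of Ref. [7] to scattering states. With $U=\sigma_3$ it proves that the stationary solution of Zygelman's model has an exact nodal line at every energy covered by Theorem 1.

Now take $\vartheta=\phi-\epsilon\cos\phi$ in Eq. (3), which leaves both BO surfaces unchanged. For the ground channel $\Gamma_1=(2\Delta)^{-1}u_2u_2^\dagger$, so

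$$
q_1=\frac{(1+\epsilon\sin\phi)^2}{4r^2}\Big(1-\frac{2k^2}{\Delta}\sin^2\phi\Big),\qquad B(\rho)=2\epsilon\Big(1-\frac{4k^2}{3\Delta}\Big)\log\frac\rho{r_0}.
$$

Let $\epsilon\ne0$ be arbitrarily small and $k^2\ne3\Delta/4$. The far nodal line is then replaced by a fringe with minimum density of order $(\log r)^2/r$. Below the excited threshold, $\gamma(r)\to\pi$. The phase of $\psi$ still slips by $\pi$ across the fringe, over a width of order $\log r$. The sense of the slip reverses at $k^2=3\Delta/4$, through the non-adiabatic mass correction.

## II. Summary and conclusion

We have shown that the Fresnel profile (5), the dark fringe (6) and the forward pole (7) are exact consequences of the Wilson loop at finite nuclear mass. They require neither symmetry nor closed excited channels.

Two other diagnostics are not topological. An arbitrarily weak asymmetry can remove the far nodal line, as Ref. [7] anticipated. The exact geometric phase cannot detect the effect in a mirror symmetric collision, although Eqs. (6) and (7) hold there. A vanishing exact phase, as found for bound states in Ref. [4], is therefore no evidence against MAB scattering.

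Ref. [6] suggested a crossover to a null effect at high energy. For model (3), Duhamel's formula gives $\|e^{-itH}-e^{it\nabla^2}\|\le\Delta|t|$. The effect therefore does vanish over a fixed flight distance $2kt$ as $k\to\infty$. By Theorem 1 it is nevertheless present in the far field at arbitrarily high energy, so the two limits do not commute.

Our constants depend on $E$, and we make no claim about the ultra-cold limit. Rotational couplings and nuclear configuration spaces of higher dimension are also outside the model.

## Appendix A: Resolvent and local estimates

Let $L^2_s$ have the norm $\|(1+r)^sf\|$. Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le r_0+2$ and $\zeta=1$ for $r\ge r_0+3$. Contour integrals of the resolvent of $H_0$ show that $Q$, $\Gamma_a$ and the eigenprojections $P_\lambda$ are $O_\infty(1)$.

We use the usual *interior estimate*. Suppose $(H-z)w=F$ on a disc of radius 2 in $r>r_0$, with $z$ bounded. Then each derivative of $w$ on the concentric unit disc is bounded by the $L^2$ norm of $w$ and finitely many derivatives of $F$ on the larger disc. The constants do not depend on the disc. The standard proof by energy estimates applies because $h$ is bounded below and commutes with $\nabla$.

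**Lemma 1.** *The eigenvalues of $H$ do not accumulate in $(E_n,E_*)$. At all other $E$ in this interval, $(H-E\mp i\eta)^{-1}:L^2_s\to L^2_{-s}$ converges in norm as $\eta\downarrow0$, for every $s>1/2$.*

*Proof.* Let $A=-\frac i2(\zeta x\cdot\nabla+\nabla\cdot\zeta x)$. Its unitary group preserves the domain of $H$, and the first two commutators of $H$ with $A$ are $H$-bounded. Mourre's theorem [11] gives the lemma once we have, at each $E$, the estimate $\Pi\, i[H,A]\,\Pi\ge c\,\Pi+\text{compact}$. Here $c>0$ and $\Pi$ is the spectral projection of a small interval about $E$.

If this estimate failed for $c=E-E_n$, there would be normalized $\Phi_\nu$, tending weakly to 0, with $(H-E)\Phi_\nu\to0$ and $\langle\Phi_\nu,i[H,A]\Phi_\nu\rangle\le c$. We show that this is impossible.

By Rellich compactness and the compact resolvent of $h$, both $\Phi_\nu$ and $\nabla\Phi_\nu$ tend to 0 in $L^2$ on bounded sets. Since $V_s$ and the derivatives of the projections decay,

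$$
(-\nabla^2+H_0-E)\,\zeta P\Phi_\nu\to0\qquad(P=P_\lambda\text{ or }Q).
$$

Take the inner product with $\zeta P\Phi_\nu$. This shows that $\zeta Q\Phi_\nu$ and its gradient tend to 0. It also shows that $\varphi_\lambda=\zeta P_\lambda\Phi_\nu$ obeys $\|\nabla\varphi_\lambda\|^2=(E-\lambda)\|\varphi_\lambda\|^2+o(1)$. Summing over $\lambda$ gives $\|\nabla\Phi_\nu\|^2\ge c-o(1)$.

Outside a disc, $i[H,A]=-2\nabla^2-X+O(r^{-2})$ with $X=x\cdot\nabla V_0$. The levels are constant, so $P_\lambda XP_\lambda=0$. For $\lambda\ne\lambda'$, the equations for $\varphi_\lambda$ and $\varphi_{\lambda'}$ give

$$
|\lambda-\lambda'|\,|\langle\varphi_\lambda,X\varphi_{\lambda'}\rangle|=|\langle\varphi_\lambda,[\nabla^2,X]\varphi_{\lambda'}\rangle|+o(1).
$$

This tends to 0 because the derivatives of $X$ decay. Thus $\langle\Phi_\nu,i[H,A]\Phi_\nu\rangle\ge2c-o(1)$, a contradiction. ∎

**Lemma 2.** *Suppose $(H-E)w=F$ for large $r$, with $|w|+|\nabla w|=O(r^\sigma)$ and $F=O(r^{\sigma-1})$. Then $Qw=O(r^{\sigma-1})$.*

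*Proof.* The function $v=Qw$ solves

$$
(-\nabla^2+H_0-E)v=Y,\qquad Y=QF-QV_sw-[\nabla^2,Q]w=O(r^{\sigma-1}).
$$

With $\Lambda=E_*-E$ it follows that $\nabla^2|v|^2\ge\Lambda|v|^2-|Y|^2/\Lambda$. The maximum principle on the disc of radius $r/2$ about $x$ gives

$$
|v(x)|^2\le\Lambda^{-2}\sup|Y|^2+\frac{\sup|v|^2}{I_0(\sqrt\Lambda\,r/2)},
$$

with suprema over that disc. The last term is exponentially small. ∎

## Appendix B: The AB Green function

Let $R_a(z)$ be the resolvent of $-\nabla^2+E_a$ on $W_a$-amplitudes that are regular at the origin. Write $W_a=e^{-2\pi i\alpha}$ with $0\le\alpha<1$. For a source point $y=(r',\phi')$ choose the branch on which $\Theta=\phi-\phi'$ lies in $(-\pi,\pi)$.

The kernel of $R_a$ has a known closed form (see, e.g., Ref. [12]), which we derive in our conventions. The heat kernel of $-\nabla^2$ is

$$
\frac{e^{-(r^2+r'^2)/4t}}{4\pi t}\sum_{\nu\in\mathbb Z+\alpha}e^{i\nu\Theta}I_{|\nu|}(rr'/2t).
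$$

Insert Schläfli's formula

$$
\pi I_\nu(\lambda)=\int_0^\pi e^{\lambda\cos s}\cos\nu s\,ds-\sin\pi\nu\int_0^\infty e^{-\lambda\cosh s-\nu s}ds,
$$

sum over $\nu$, and take the Laplace transform. The result is

$$
G(x,y)=g(|x-y|)-D(x,y),\qquad D=\frac1\pi\int_0^\infty g(d_s)\,\beta(s,\Theta)\,ds. \tag{B1}
$$

Here $g(d)=\frac i4H_0^{(1)}(\sqrt{z-E_a}\,d)$, $d_s^2=r^2+r'^2+2rr'\cosh s$, and

$$
\beta=\sin\pi\alpha\,\big[Z(s-i\Theta)+Z(-s-i\Theta)\big],\qquad Z(\lambda)=\frac{e^{-\alpha\lambda}}{1+e^{-\lambda}}.
$$

Put $\delta=\pi-|\Theta|$. The simple poles of the two terms combine into a multiple of $\delta/(s^2+\delta^2)$, and $\beta$ decays exponentially in $s$. Hence

$$
\int_0^\infty|\beta|\,ds\le C,\qquad \sup_s|\beta|+\int_0^\infty|\partial_s\beta|\,ds\le C/\delta.
$$

Since $|g(d)|\le Cd^{-1/2}$ and $d_s\ge r+r'$, we obtain

$$
|G(x,y)|\le C|x-y|^{-1/2}, \tag{B2}
$$

uniformly for $z=E+i\eta$, $0\le\eta\le1$.

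From here on $z=E+i0$. Then $g(d)e^{-ik_ad}$ is $O(d^{-1/2})$ and its derivative is $O(d^{-3/2})$. With $r_<=\min(r,r')$,

$$
\partial_s^2d_s=\frac{rr'\big[(r^2+r'^2)\cosh s+rr'(1+\cosh^2s)\big]}{d_s^3}\ge\frac{rr'\cosh s}{2d_s}\ge\frac{r_<}4.
$$

Van der Corput's lemma [13] bounds $|\int e^{i\Phi}f|$ by $C(\inf|\Phi''|)^{-1/2}$ times the supremum plus the total variation of $f$. Therefore

$$
|D|\le C(r+r')^{-1/2}\min\big(1,\delta^{-1}r_<^{-1/2}\big).
$$

The angular integral of the last factor is $O(r_<^{-1/3})$. So for $r_0\le\rho\le r$,

$$
\int_{|y|>\rho}|D(x,y)|\,|y|^{-2}\,d^2y\le Cr^{-1/2}\rho^{-1/3}. \tag{B3}
$$

**Lemma 3.** *For a source $S$ put $\mathcal A[S]=r^{1/2}e^{-ik_ar}R_aS$, and let $r$ be large.*

*(i) If $S\in L^2_t$ with $t>1$, then $\mathcal A[S]$ is bounded and converges uniformly in $\phi$ to a continuous function.*

*(ii) Let $b$ be a $W_a$-amplitude that vanishes for $r\le r_0$. Suppose $b=O(r^{-2})$ and $\nabla b=O(r^{-3})$, except for a jump across $\phi=0$. Then $\mathcal A[e^{ikx_1}b]$ converges locally uniformly in $\phi\ne0$ to a continuous function. Uniformly in $\phi$,*

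$$
\mathcal A[e^{ikx_1}b]=c_k\int_{|y|<\ell}b\,d^2y+O(1)\quad(k_a=k),\qquad \mathcal A[e^{ikx_1}b]=O(1)\quad(k_a\ne k).
$$

*The integral is taken on the branch $|\phi'|<\pi$.*

*Proof.* (i) For $t>1$ we have $\int|x-y|^{-1}(1+|y|)^{-2t}d^2y\le C/r$. By Eq. (B2) and the Schwarz inequality, $|\mathcal A[S]|\le C\|S\|_{L^2_t}$. For compactly supported $S$, the uniform limit and its continuity follow from Eq. (B1) and the asymptotics of $g$. Such $S$ are dense.

(ii) By Eq. (B3), $D$ contributes $O(1)$ in total, and $O(\rho^{-1/3})$ from $|y|>\rho$. It remains to study

$$
I=\int g(|x-y|)\,e^{iky_1}b(y)\,d^2y.
$$

On the chosen branch, $b$ jumps across at most two rays from the origin. Write $b=b_{<\rho}+b_{>\rho}$, using a smooth radial cutoff that varies between $\rho$ and $2\rho$.

*Distant sources.* Use polar coordinates $(t,\theta)$ centered at $x$. On the circle of radius $t$ we have $|y|\ge|t-r|$, and the part of this circle in any disc $|y|<L$ has length at most $2\pi L$. The supremum and the variation of $b_{>\rho}$ on the circle are therefore $O((\rho+|t-r|)^{-2})$. The integral of $e^{ikt\cos\theta}$ over any interval in $[0,2\pi]$ is $O(t^{-1/2})$, and $t|g(t)|\le Ct^{1/2}$. So $b_{>\rho}$ contributes to $I$ at most

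$$
C\int_0^\infty(\rho+|t-r|)^{-2}dt\le C/\rho. \tag{B4}
$$

We use this with $\rho=M\sqrt r$, where $M\ge1$ is fixed.

*Near sources.* Let $\omega=x/r$. For $|y|\le2M\sqrt r$,

$$
g(|x-y|)=c_{k_a}r^{-1/2}e^{ik_a(r-\omega\cdot y)}\big[\Omega(y)+O_M(r^{-1/2})\big],\qquad \Omega=e^{ik_a(|x-y|-r+\omega\cdot y)}.
$$

Here $|\Omega-1|\le C|y|^2/r$ and $|\nabla\Omega|\le C|y|/r$. Put $K=k_a\omega-(k,0)$. Together with Eq. (B4), this gives

$$
r^{1/2}e^{-ik_ar}I=c_{k_a}\int e^{-iK\cdot y}\,\Omega\,b_{<M\sqrt r}\,d^2y+O(1/M)+O_M(r^{-1/2}\log r). \tag{B5}
$$

Cut this integral smoothly at radius $\rho$. In the outer piece the factor multiplying $e^{-iK\cdot y}$ has total variation, jumps included, at most $C(1/\rho+M/\sqrt r)$. One integration by parts bounds that piece by

$$
C\,|K|^{-1}\big(1/\rho+M/\sqrt r\big). \tag{B6}
$$

*Bounds.* Take $M=1$. If $k_a\ne k$, then $|K|\ge|k_a-k|$, and Eq. (B6) with $\rho=1$ gives $O(1)$.

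If $k_a=k$, then $|K|$ is comparable to $|\phi|$, and we cut at $\rho=\ell$. The outer piece is $O(1)$. This follows from Eq. (B6) when $\ell=1/|\phi|$, and from its support in $\sqrt r\le|y|\le2\sqrt r$ otherwise. In the inner piece:

- replacing $e^{-iK\cdot y}\Omega$ by 1 costs $O(|\phi|\ell+\ell^2/r)$;
- making the cutoff sharp costs $O(1)$;
- changing the branch to $|\phi'|<\pi$ costs $O(|\phi|\log(2+\ell))$.

All three errors are bounded, which proves the stated formula.

*Convergence.* The source $e^{ikx_1}b_{<\rho}$ is covered by (i). By Eqs. (B3), (B5) and (B6), with $r\to\infty$ and then $M\to\infty$, the upper limit of the remainder is at most $C(\rho^{-1/3}+1/\rho|K|)$. This tends to 0 as $\rho\to\infty$, locally uniformly in $\phi\ne0$. ∎

## Appendix C: Proof of Theorem 1

**Decoupling.** The coupling $\nabla u_a\cdot\nabla$ is of order $1/r$, which is too slow to treat as a perturbation. We remove it with the first-order corrector of adiabatic perturbation theory [10], using $1/r$ in place of the inverse mass as the small quantity. For a $W_a$-amplitude $\psi$ put

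$$
J_a\psi=\zeta\,\big(u_a\psi+2\,\Gamma_a\nabla u_a\cdot\nabla\psi\big).
$$

Because $\nabla u_a$ is orthogonal to the eigenspace, $(H_0-E_a)\Gamma_a\nabla u_a=\nabla u_a$. The terms of order $1/r$ therefore cancel, and

$$
(H-z)J_a=J_a(-\nabla^2+E_a-z)+T_a. \tag{C1}
$$

The operator $T_a$ is independent of $z$, has order two and is supported in $r\ge r_0+2$. For large $r$,

$$
T_a\psi=(V_su_a-\nabla^2u_a)\psi-4\sum_{p,p'}\partial_p(\Gamma_a\partial_{p'}u_a)\,\partial_p\partial_{p'}\psi+O_\infty(r^{-3})\cdot\nabla\psi .
$$

All its coefficients are $O_\infty(r^{-2})$.

**The source.** The wave $\psi_S$ fails to solve the Helmholtz equation only where $\chi'\neq0$. There $m(|\xi|)=O_\infty(r^{-1/2})$, and $\partial_\phi$ does not act on $e^{ikr}$. So $(\nabla^2+k^2)\psi_S$ and all its derivatives are $O(r^{-5/2})$.

Also, $e^{ikx_1}\nabla\mathcal F(\xi)$ is a constant times $e^{ikr}\nabla\xi$, and $\nabla\xi=O_\infty(r^{-1/2})$ in the forward sector. For $\phi\ne0$, every derivative of $\psi_S$ therefore equals the same derivative of $\tau e^{ikx_1}$ up to $O((1+\sqrt r|\phi|)^{-1})$.

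It follows that $F=(H-E)J_j\psi_S$ and all its derivatives are $O(r^{-2})$, and that

$$
J_a^\dagger F=e^{ikx_1}b_a+O\big(r^{-2}(1+\sqrt r|\phi|)^{-1}\big), \tag{C2}
$$

$$
b_a=\zeta\,\tau\,u_a^\dagger\big[V_su_j-\nabla^2u_j+4k^2\partial_1(\Gamma_j\partial_1u_j)\big].
$$

The error in Eq. (C2) belongs to $L^2_t$ for all $t<5/4$. The amplitude $b_a$ meets the conditions of Lemma 3(ii). If $E_a=E_j$, differentiating $u_a^\dagger\nabla u_j=0$ and $u_a^\dagger\Gamma_j=0$ gives $b_a=\zeta\tau q_a$.

**Existence.** Since $F\in L^2_{4/5}$, Lemma 1 shows that $w_\eta=-(H-E-i\eta)^{-1}F$ converges in $L^2_{-4/5}$ to a limit $w_0$. By the interior estimate, its derivatives converge in the same norm on the support of $\zeta$. The function

$$
\Psi=J_j\psi_S+w_0
$$

solves $H\Psi=E\Psi$, and $J_j\psi_S=\psi_Su_j+O(1/r)$.

The adjoint of Eq. (C1) gives

$$
J_a^\dagger w_\eta=-R_a(E+i\eta)\big[J_a^\dagger F+T_a^\dagger w_\eta\big].
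$$

Here $T_a^\dagger w_\eta$ converges in $L^2_{6/5}$. The bound (B2) allows us to let $\eta\downarrow0$. With Eq. (C2) we obtain

$$
J_a^\dagger w_0=-R_a(E+i0)\big[e^{ikx_1}b_a+S_a\big],\qquad S_a\in L^2_{6/5}. \tag{C3}
$$

Lemma 3 now gives the asymptotics of $J_a^\dagger w_0$. In particular, $J_a^\dagger w_0=O(r^{-1/2}\log r)$.

To recover $w_0$, note that

$$
u_a^\dagger w_0=J_a^\dagger w_0+O\big(r^{-1}(|w_0|+|\nabla w_0|)\big). \tag{C4}
$$

The interior estimate first gives $|w_0|+|\nabla w_0|=O(r^{4/5})$. Equation (C4), Lemma 2 and the interior estimate improve this to $O(r^{-1/5})$. A second application gives

$$
w_0=\sum_a(J_a^\dagger w_0)\,u_a+O(1/r).
$$

Equation (C3) and Lemma 3 then yield (R1), (R2) and Eq. (5).

**Uniqueness.** The difference $w$ of two solutions solves $(H-E)w=0$ and obeys (R1) and (R2). Let $\Phi$ be smooth and compactly supported, and put $v=(H-E+i0)^{-1}\Phi$. Repeat the preceding argument with $g$ replaced by its complex conjugate. Only Lemma 3(i) is needed, and it shows that

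$$
r^{1/2}v-\sum_ag_a(\phi)e^{-ik_ar}u_a\to0
$$

uniformly, with continuous $g_a$.

These asymptotics, and those of $w$, may be differentiated in $r$. Indeed, on a unit disc far out in a direction $\phi\ne0$, the function $r^{1/2}v$ or $r^{1/2}w$ differs from the corresponding sum of plane waves by $o(1)$. The second derivatives of the difference are bounded by the interior estimate, so its first derivatives are $o(1)$.

Green's formula gives

$$
\int\Phi^\dagger w\,d^2x=\lim_{r\to\infty}\int_{-\pi}^\pi\big(v^\dagger\partial_rw-\partial_rv^\dagger w\big)\,r\,d\phi .
$$

Both $v^\dagger$ and $w$ are outgoing and the $u_a$ are orthonormal, so the integrand tends to 0 for $\phi\neq0$. By (R1) and the interior estimate it is dominated by $C\log(2+1/|\phi|)$. The limit is therefore zero for every $\Phi$, and $w=0$. ∎

## Appendix D: Proof of Theorem 2

**(a)** In the stated region $\ell=\sqrt r$ and $\xi=x_2\sqrt{k/2r}\,(1+O(\phi^2))$. Also $e^{ikx_1}=e^{ikr}(1+O(x_2^2/r))$. Expanding the error function gives

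$$
\psi_S=e^{ikr-i\pi/4}\sqrt{2k/\pi r}\,\big[x_2+O(1)\big].
$$

Adding the second term of Eq. (5) gives Eq. (8).

Outside this region, Eqs. (1) and (2) give $|\psi_S|\ge c\min(1,\sqrt r|\phi|)\ge c'r^{-1/6}$, which dominates $w$. Inside it, $x_2$ and $B$ are real. If $|B|\to\infty$, the bracket in Eq. (8) therefore has modulus at least $c(1+|x_2|)$, and its minimum is $|B(\sqrt r)|/4k+O(1)$. Thus, for large $r$,

$$
|\psi|\ge c\min\Big(1,\frac{1+r|\phi|}{\sqrt r}\Big). \tag{D1}
$$

The other channels add only $O(1/r)$ to $|\Psi|^2$, by Eq. (5). This proves (a).

**(b)** If $W\ne-1$, then $|\psi_S|\ge1-|1-W|/2>0$. So Eq. (D1) holds under either hypothesis.

Write $\Psi=\psi u_1+v$ with $v=Q\Psi$. For large $r$, $\Psi$ and its derivatives are bounded. Lemma 2, and the interior estimate for the equation satisfied by $v$, give $|v|+|\nabla v|=O(1/r)$.

Let a prime denote the arc length derivative along the circle. From $u_1^\dagger u_1'=0$ and $u_1^\dagger v=0$ we find

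$$
\Psi^\dagger\Psi'=\bar\psi\psi'+O(r^{-2}),\qquad|\Psi|^2=|\psi|^2+O(r^{-2}).
$$

Hence

$$
\frac{\mathrm{Im}\,\Psi^\dagger\Psi'}{|\Psi|^2}=\mathrm{Im}\frac{\psi'}\psi+O\big(r^{-2}|\psi|^{-3}\big).
$$

By Eq. (D1), $\int|\psi|^{-3}\,r\,d\phi=O(r^{3/2})$. The first term integrates to the change in $\arg\psi$ around the circle, and $\psi$ is a $W$-amplitude. Therefore $e^{i\gamma}=W+O(r^{-1/2})$.

**(c)** The vector $Uu_j(r,-\phi)$ is a parallel unit eigenvector for the simple level $E_j$. It therefore equals $\kappa\,u_j(r,\phi)$ for a constant phase $\kappa$. Shifting $\phi$ by $2\pi$ shows that $W=W^{-1}$.

Equation (2) then gives $\psi_S(r,-\phi)=W\psi_S(r,\phi)$. The reflection also preserves (R1) and (R2). By the uniqueness in Theorem 1,

$$
U\Psi(r,-\phi)=\kappa W\,\Psi(r,\phi).
$$

It follows that $\psi(r,-\phi)=W\psi(r,\phi)$, which forces $\psi(r,0)=0$ when $W=-1$. It also follows that $|\Psi|^2$ is even in $\phi$ and $\mathrm{Im}\,\Psi^\dagger\partial_\phi\Psi$ is odd. Hence $\gamma=0$. ∎
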